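\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{construction}[equation]{Construction}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\tZ}{\mathfrak t_{\Z}}
\newcommand{\intQ}{\mathring Q}
\newcommand{\HH}{\mathsf H}
\newcommand{\LC}{\mathrm{LC}^1}
\newcommand{\hT}{\widehat T}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Classification of continuous torus actions]{Classification of continuous torus actions\\ with connected stabilizers}
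\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a torus $T$ act continuously and effectively, with connected stabilizers, on a topological manifold $M$. We assume no local model. We show that the action is determined by the quotient $M/T$, the stabilizers, and a Chern class. When $\dim T\geq2$ and $\dim M\geq5$, we give necessary and sufficient conditions on the quotient for a cohomology manifold with such an action to be a manifold. In this range we obtain a complete classification of the actions whose fixed sets have the least possible codimensions, in terms of labelled cohomology manifolds-with-corners. It covers every effective continuous action of an $n$-torus on a closed orientable $2n$-manifold without odd cohomology, for $n\geq3$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Karshon and Kuroki \cite{KK} classified smooth locally standard torus actions by their decorated quotients. In this paper we prove a classification of the same kind for actions that are merely continuous. This section is an overview; the precise formulations are in Section~\ref{sec:defs}.

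Fix a torus $T$ of dimension $d$, with integral lattice $\tZ$. By a \emph{topological $T$-manifold} we mean a connected topological manifold $M$ with a continuous effective $T$-action whose stabilizers are connected. Such an action need not be locally linear, and its fixed sets need not be locally contractible. If $M$ is only assumed to be a cohomology manifold, we call it a \emph{cohomology $T$-manifold}. Its \emph{decorated quotient} consists of three items:
\begin{itemize}
\item the topological space $Q=M/T$;
\item the \emph{labelling}, which assigns to each orbit $q$ its stabilizer $T_q$;
\item the Chern class $c\in H^2(\intQ;\tZ)$ of the principal bundle over the set $\intQ$ of free orbits.
\end{itemize}

The fixed set of a stabilizer $T_x$ has codimension at least $2\dim T_x$ at $x$. We call $M$ \emph{homologically standard} if equality holds at every point. For smooth actions this is the same as being locally standard.

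The following conditions involve only $Q$, the subset $\intQ$, and the set $F\subset Q$ of fixed orbits. We write $B$ for the closed $2$-disk.
\begin{enumerate}[label=(\Alph*)]
\item $Q$ is locally simply connected.
\item Some non-empty open subset of $\intQ\times\R^d$ is a manifold.
\item Any two maps $B\to Q$ can be approximated arbitrarily well by maps $g_1,g_2$ such that $g_1(B)\cap g_2(B)\cap F=\emptyset$.
\end{enumerate}

\begin{theorem}\label{thm:main0}\
\begin{itemize}[itemsep=4pt]
\item Every isomorphism between the decorated quotients of two topological $T$-manifolds lifts to an equivariant homeomorphism.
\item Let $d\geq2$. A cohomology $T$-manifold of dimension at least five is a topological manifold if and only if its quotient satisfies \textup{(A), (B), (C)}.
\item Let $d\geq2$ and $n+d\geq5$. The decorated quotients of the homologically standard topological $T$-manifolds of dimension $n+d$ are exactly the labelled cohomology $n$-manifolds-with-corners $Q$ that satisfy \textup{(A), (B), (C)}, together with an arbitrary class in $H^2(Q;\tZ)$.
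\end{itemize}
\end{theorem}

\begin{proof}[Pointer to proof]
These statements are contained in the three parts of Theorem~\ref{thm:main}.
\end{proof}

The first item is \emph{uniqueness}; it holds in all dimensions, whatever the local structure of the action. The second is \emph{recognition}. The third is \emph{existence}; together with the first, it classifies the homologically standard actions. For the manifolds of toric topology, the hypotheses on the action hold automatically:

\begin{corollary}\label{cor:toric}
Let $M$ be a closed connected orientable topological $2n$-manifold with $H^{\mathrm{odd}}(M;\Z)=0$. Every effective continuous action of an $n$-torus on $M$ has connected stabilizers and is homologically standard. So for $n\geq3$ all three items of Theorem~\ref{thm:main0} apply to it.
\end{corollary}

This includes all effective continuous $n$-torus actions on $S^{2n}$, on $\mathbb{CP}^n$, and on quasitoric $2n$-manifolds.

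The classifications in \cite{DJ,Yo,Wi,KK} start from linear charts, and make essential use of them. Without charts, we get the local algebra of the action from Smith theory, and we get uniqueness from the sheaf of eigenfunctions. For recognition we rely on the theorems of Edwards and Quinn. Our part is to verify their hypotheses on $M$ from information on $Q$.

The results have three limits. Theorem~\ref{thm:main0} does not cover disconnected stabilizers; for those we only have the less explicit complete invariant of Proposition~\ref{prop:Ext}. We do not prove recognition for circle actions; see Remark~\ref{rk:moore}. Outside the homologically standard case, we do not determine which decorated spaces are quotients of cohomology manifolds.

Here is the plan. Section~\ref{sec:examples} has examples, and Section~\ref{sec:defs} has the precise statements. Section~\ref{sec:background} lists the results that we quote. Sections~\ref{sec:invariants} and~\ref{sec:cut} match homologically standard actions with cohomology manifolds-with-corners. We prove uniqueness in Section~\ref{sec:unique}, recognition in Sections~\ref{sec:coverings} and~\ref{sec:disks}, and Corollary~\ref{cor:toric} in Section~\ref{sec:half}. Section~\ref{sec:literature} discusses earlier work.

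\section{Examples}\label{sec:examples}

These examples are not used in the proofs. They refer to Definition~\ref{def:corners}.

\subsection{Locally standard actions}
A manifold-with-corners with a unimodular labelling in the sense of \cite{KK} is a labelled cohomology manifold-with-corners. Apply uniqueness over a corner chart: a homologically standard action is locally equivariantly homeomorphic to the standard models exactly when its labelled quotient is locally homeomorphic to theirs.

\subsection{Wild actions on familiar manifolds}
This construction is classical; compare \cite{Bi}. Let $M$ be locally standard, with $d\geq2$ and $\dim Q\geq3$. Inside a ball in $\intQ$, choose an arc whose complement is not simply connected, and collapse it to a point. The new quotient is not a manifold-with-corners, but it satisfies (A), (B), (C). The corresponding manifold is a cell-like image of $M$, so it is homeomorphic to $M$ by \cite{Ed}.

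\subsection{Fixed sets that are not locally contractible}
Let $W$ be the universal cover of a closed locally CAT(0) manifold of dimension $m\geq2$, and let $\overline W=W\cup Z$ be its visual compactification. Then $\overline W$ is an absolute retract, it can be pushed off $Z$ by arbitrarily small homotopies, its local cohomology vanishes along $Z$, and $Z$ is a cohomology $(m-1)$-manifold \cite{Be}. There are examples where $Z$ is not locally simply connected \cite{ADG,Fi}.

Let $T=(S^1)^d$ with $d\geq2$. Form $Q$ from $\overline W\times\Delta^{d-1}$ by collapsing $\{z\}\times\Delta^{d-1}$ to a point for each $z\in Z$. Label the $i$th facet of the simplex by the $i$th circle, and label $Z$ by $T$. Each face of $Q$ other than $Z$ maps properly onto $\overline W$ with contractible fibres, so Definition~\ref{def:corners} holds. Conditions (A) and (B) are clear, and (C) holds because $Q$ can be pushed off $Z$. We get a closed manifold $M$ with $M^T=Z$. By Lemma~\ref{l:cover} it is simply connected, and by the Leray spectral sequence of $M\to\overline W$ it is a homology sphere. So $M\cong S^{m+2d-1}$.

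\subsection{Condition (C) is needed}
Let $d\geq4$, and let $Q$ be the open cone on the interior connected sum of $\Delta^{d-1}$ with a homology sphere that is not simply connected. Label its facets by the coordinate circles. Then (A) and (B) hold, but (C) fails at the vertex, by Remark~\ref{rk:vertex}.

\section{Definitions and statements}\label{sec:defs}

All spaces are locally compact, separable, metrizable, and of finite covering dimension. Cohomology is sheaf cohomology, with coefficients in $\Z$ unless we say otherwise. We write $\pi\colon M\to Q$ for the quotient map, $\hT=\Hom(T,S^1)$, and $[k]=\{1,\dots,k\}$.

For a point $y$ of a space $Y$, the groups $H^*_c(V)$, for open neighbourhoods $V$ of $y$, form an inverse system under extension by zero. We regard this system as a graded object $\HH(Y,y)$ of the abelian category of pro-abelian groups. We write $\Z\langle n\rangle$ for $\Z$ placed in degree $n$.

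\begin{definition}
A space $Y$ is a \textbf{cohomology $n$-manifold} if $\HH(Y,y)\cong\Z\langle n\rangle$ for all $y$. Cohomology manifolds over $\Fp$ are defined in the same way. A \textbf{cohomology $T$-manifold} is a connected cohomology manifold with a continuous effective $T$-action whose stabilizers are connected.
\end{definition}

By \cite{Br1}, this agrees with the usual notion of a cohomology manifold \cite{Bo,Br3}. We always write $N=\dim M$ and $n=N-d$. If a subtorus $L$ fixes $x$, the component of $M^L$ through $x$ is a cohomology manifold; we denote its dimension by $m_x(L)$.

\begin{definition}
A cohomology $T$-manifold is \textbf{homologically standard} if $m_x(T_x)=N-2\dim T_x$ for all $x$.
\end{definition}

\begin{definition}\label{def:corners}
A \textbf{labelled cohomology $n$-manifold-with-corners} is a connected space $Q$ with a function $q\mapsto T_q$ to the set of subtori of $T$, subject to the following. For each $q$ there are an open neighbourhood $U$, closed subsets $U_1,\dots,U_k$ of $U$ that contain $q$, and circle subgroups $S_1,\dots,S_k$ of $T$, such that:
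\begin{enumerate}[label=(\roman*)]
\item the product map $S_1\times\dots\times S_k\to T_q$ is an isomorphism, and for $q'\in U$ the group $T_{q'}$ is the product of those $S_i$ for which $q'\in U_i$;
\item with $U_I=\bigcap_{i\in I}U_i$ and $U_\emptyset=U$, we have
$$\HH(U_I,q)=0\ \text{ for } I\neq[k],\qquad \HH(U_{[k]},q)\cong\Z\langle n-k\rangle.$$
\end{enumerate}
We set $\intQ=\{q\mid T_q=1\}$ and $F=\{q\mid T_q=T\}$.
\end{definition}

Thus, the faces have the same local cohomology as the faces of $\R_{\geq0}^k\times\R^{n-k}$. By Lemma~\ref{l:boundary}, restriction identifies $H^2(Q;\tZ)$ with $H^2(\intQ;\tZ)$.

A space is \textbf{locally simply connected}, or $\LC$, if it is locally path connected and every neighbourhood $V$ of a point contains a neighbourhood whose loops contract in $V$. An \textbf{isomorphism} of decorated quotients is a homeomorphism that preserves the labellings and the Chern classes. Clearly, an equivariant homeomorphism descends to one.

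\begin{theorem}\label{thm:main}\
\begin{enumerate}[itemsep=4pt]
\item Every isomorphism between the decorated quotients of two cohomology $T$-manifolds lifts to an equivariant homeomorphism.
\item Let $M$ be a cohomology $T$-manifold, with $d\geq2$ and $N\geq5$. Then $M$ is a topological manifold if and only if $Q$ satisfies \textup{(A), (B), (C)}.
\item The quotient of a homologically standard cohomology $T$-manifold is a labelled cohomology $n$-manifold-with-corners. Every labelled cohomology $n$-manifold-with-corners $Q$, with any class in $H^2(Q;\tZ)$, arises in this way.
\end{enumerate}
\end{theorem}

\begin{proof}[Pointers to the proof]
Part (1) is proved in Section~\ref{sec:unique} and Part (2) in Section~\ref{sec:disks}. Part (3) consists of Propositions~\ref{prop:quotient} and~\ref{prop:cut}.
\end{proof}

\section{Cohomology manifolds}\label{sec:background}

Here we collect the known results that we use.

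\subsection*{Slices}
See \cite[II.5.4, II.6.2]{Br2}. In a $T$-space, a point $x$ with stabilizer $H$ has an invariant open neighbourhood $T\times_HS$. So nearby stabilizers are contained in $H$. If $H$ is connected, it is a direct factor of $T$, and this neighbourhood is homeomorphic to $(T/H)\times S$. The preimages in $S$ of the neighbourhoods of $\pi(x)$ form a neighbourhood basis at $x$ in $S$.

Paths lift from the quotient. Since $T$ is connected, we may prescribe both endpoints of a lift. So a map from a graph to the quotient has a lift with prescribed values at the vertices.

\subsection*{General properties}
See \cite[Ch.~I]{Bo} and \cite[Ch.~V]{Br3}.
\begin{enumerate}[label=(F\arabic*),series=facts,itemsep=3pt]
\item A cohomology manifold is cohomologically locally connected, and in particular locally path connected. It is also a cohomology manifold over $\Fp$. Taking the product with $\R^l$ shifts $\HH$ up by $l$ degrees.
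\item Let $Y$ be a cohomology $N$-manifold over $\Z$ or $\Fp$. A subset that is itself a cohomology $N$-manifold is open. A closed subset of cohomological dimension less than $N$ is nowhere dense. If that dimension is at most $N-2$, the subset separates no connected open set.
\item (Poincar\'e duality.) If $Y'$ is closed in a cohomology $N$-manifold, the sheaf $\mathcal H^p_{Y'}(\Z)$ of cohomology with supports in $Y'$ is locally isomorphic to the Borel--Moore homology sheaf of $Y'$ in degree $N-p$. So its stalk vanishes wherever $\HH(Y',y)=0$. If $Y'$ is a cohomology $m$-manifold, it vanishes for $p\neq N-m$.
\end{enumerate}

\subsection*{Smith theory}
See \cite[Chs.~V, VII, XIII]{Bo}. Let $T$ act on a connected cohomology manifold $Y$ over $R=\Z$ or $\Fp$. For $R=\Z$, there are locally only finitely many stabilizers; for $R=\Fp$, assume this. A \emph{$p$-torus} is an elementary abelian $p$-subgroup of $T$.
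\begin{enumerate}[resume*=facts]
\item The components of the fixed set of a subtorus are cohomology manifolds over $R$ of even codimension. Those of a $p$-torus $L$ are cohomology manifolds over $\Fp$; we again write $m_x(L)$ for their dimensions.
\item (Borel's formula.) Let $L\subset E$ fix $x$. Suppose that both are $p$-tori, or that both are subtori and $R=\Z$. Then
$$m_x(L)-m_x(E)=\sum_{K}\big(m_x(K)-m_x(E)\big),$$
where $K$ runs over the corank one subgroups of $E$, of the same kind, that contain $L$.
\end{enumerate}
We call a corank one subgroup $K$ with $m_x(K)>m_x(E)$ a \emph{weight subgroup} of $E$ at $x$. If $L$ lies in all weight subgroups, then $m_x(L)=m_x(1)$, so $L$ acts trivially by (F2). Hence:
\begin{enumerate}[resume*=facts]
\item If $E$ acts effectively, then no non-trivial subgroup of the same kind lies in all its weight subgroups at $x$. So there are at least $\operatorname{rank}E$ of them.
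\end{enumerate}
With (F4) and (F5), this gives the inequality $N-m_x(T_x)\geq2\dim T_x$ of the introduction.

\subsection*{Manifold recognition}
A \emph{generalized manifold} is a cohomology manifold that is an absolute neighbourhood retract (ANR). A space has the \emph{disjoint disks property} if any two maps from $B$ into it can be approximated by maps with disjoint images.
\begin{enumerate}[resume*=facts]
\item (Hurewicz \cite{Hu}, Newman \cite{Ne}.) A space that is $\LC$, and locally connected in all degrees for integral \v Cech homology, is an ANR. (Recall that our spaces are finite dimensional.) In particular, an $\LC$ cohomology manifold is a generalized manifold.
\item (Quinn \cite{Qu}.) A connected generalized manifold of dimension at least five that has a non-empty Euclidean open subset is \emph{resolvable}: it is the image of a manifold under a proper cell-like map. Its open subsets are then resolvable too.
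\item (Edwards \cite{Ed}; see \cite{Da2}.) A resolvable generalized manifold of dimension at least five with the disjoint disks property is a manifold.
\item (Daverman \cite{Da1}.) If $Y$ is a generalized manifold of dimension at least three, then $Y\times\R^2$ has the disjoint disks property.
\end{enumerate}

\section{The invariants}\label{sec:invariants}

In this section we describe the quotient of a homologically standard action.

For any $T$-space, let $\Lambda$ be the subsheaf of the constant sheaf $\hT$ on $Q$ whose stalk at $q$ consists of the characters that are trivial on $T_q$. It is a subsheaf because nearby stabilizers are contained in $T_q$.

\begin{lemma}\label{l:leray}
If the stabilizers are connected, then $R^s\pi_*\Z$ is the subsheaf $\bigwedge^s\Lambda$ of the constant sheaf $\bigwedge^s\hT$.
\end{lemma}

\begin{proof}
Pull back a class on $\pi^{-1}V$ by the action map $T\times\pi^{-1}V\to\pi^{-1}V$. This gives a locally constant function $\pi^{-1}V\to H^s(T)=\bigwedge^s\hT$, which descends to $V$. We get a map of sheaves. Since $\pi$ is proper, on stalks it is the injection $H^s(T/T_q)\to H^s(T)$.
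\end{proof}

\begin{lemma}\label{l:split}
Let $M$ be homologically standard, let $x\in M$, and let $k=\dim T_x$. Then condition \textup{(i)} of Definition~\ref{def:corners} holds at $q=\pi(x)$, with $U_i=U\cap\pi(M^{S_i})$. Moreover, for each $I\subset[k]$, the group $S_I=\prod_{i\in I}S_i$ has $m_x(S_I)=N-2|I|$, and it occurs as a stabilizer arbitrarily near $x$.
\end{lemma}

\begin{proof}
Let $H=T_x$. In Borel's formula for $1\subset H$, the left side is $2k$, the terms on the right are even, and at least $k$ of them are positive. So $H$ has exactly $k$ weight subgroups $K_1,\dots,K_k$, and each contributes $2$. By (F6), their intersection is finite. Let $S_I$ be the identity component of $\bigcap_{i\notin I}K_i$. It has dimension $|I|$, and it is generated by the circles $S_i=S_{\{i\}}$, for $i\in I$. For a subtorus $L\subset H$, Borel's formula gives
\begin{equation}\label{eq:codim}
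N-m_x(L)=2\,\#\{i\mid L\not\subset K_i\}.
\end{equation}
In particular, $m_x(S_I)=N-2|I|$.

Choose an invariant open neighbourhood $\pi^{-1}U$ of $x$ with finitely many stabilizers $L$, all contained in $H$. Shrink it so that, for each such $L$, it meets only the component of $M^L$ through $x$. Let $y\in\pi^{-1}U$, let $L=T_y$, and let $I=\{i\mid L\not\subset K_i\}$. Then $L\subset S_I$, and
$$2\dim L=N-m_y(L)=N-m_x(L)=2|I|.$$
So $L=S_I$. For $I'\supsetneq I$, the set $M^{S_{I'}}$ is nowhere dense in $M^{S_I}$ near $x$. Hence every $S_I$ occurs as a stabilizer arbitrarily near $x$.

It remains to show that $\bigcap_iK_i$ is trivial. Then $H\to\prod_iH/K_i$ is an isomorphism that takes the $S_i$ to the coordinate circles. Suppose that this intersection contains a group $C$ of prime order $p$. Near $x$, the set $M^C$ is a cohomology manifold over $\Fp$, and it is the union of the sets $M^{S_I}$ with $C\subset S_I$. By (F2), one of these sets coincides with $M^C$ near $x$; fix such an $I$. For each $i$, there are points near $x$ with stabilizer $K_i=S_{[k]\setminus\{i\}}$, and they lie in $M^C$. So $S_I\subset K_i$ for all $i$. This forces $I=\emptyset$, contradicting $C\subset S_I$.
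\end{proof}

Suppose now that condition (i) holds at $q$. For disjoint $I,J\subset[k]$, consider the graded pro-group
$$A(I,J)=\Big\{H^*_c\Big((V\cap U_I)\setminus\bigcup_{j\in J}U_j\Big)\Big\}_{V\ni q}.$$
Thus $A(I,\emptyset)=\HH(U_I,q)$. For $j\notin I\cup J$, there is a long exact sequence
\begin{equation}\label{eq:les}
\cdots\to A^p(I,J\cup\{j\})\to A^p(I,J)\to A^p(I\cup\{j\},J)\to A^{p+1}(I,J\cup\{j\})\to\cdots.
\end{equation}
Induction on $|J|$ gives the following.

\begin{lemma}\label{l:AIJ}
Suppose that the formulas of condition \textup{(ii)} hold for all the subsets of $[k]$ that contain $I$. Then $A(I,J)=0$ if $I\cup J\neq[k]$, and $A(I,[k]\setminus I)\cong\Z\langle n-|I|\rangle$. \qed
\end{lemma}

Suppose in addition that $Q$ is the labelled quotient of a $T$-space. Let $S$ be a slice at a point $x$ over $q$, and apply Lemma~\ref{l:leray} to the action of $T_q=S_1\times\dots\times S_k$ on $S$. The $s$th Leray sheaf is the direct sum, over $|J|=s$, of the constant sheaves $\Z$ on $U\setminus\bigcup_{j\in J}U_j$, extended by zero. The Leray spectral sequence with compact supports is natural for open inclusions. So we get a bounded spectral sequence of pro-groups,
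\begin{equation}\label{eq:ss}
E_2^{p,s}=\bigoplus_{|J|=s}A^p(\emptyset,J)\ \Longrightarrow\ \HH^{p+s}(S,x).
\end{equation}

\begin{proposition}\label{prop:quotient}
The quotient of a homologically standard cohomology $T$-manifold is a labelled cohomology $n$-manifold-with-corners.
\end{proposition}

\begin{proof}
We verify (ii) for the data of Lemma~\ref{l:split}, by induction on $k$, for all tori at once. By (F1), we have $\HH(S,x)\cong\Z\langle n+k\rangle$. This settles the case $k=0$.

Let $k\geq1$ and $I\neq\emptyset$. By Lemma~\ref{l:split}, the component of $M^{S_I}$ through $x$ is a homologically standard cohomology $(T/S_I)$-manifold of dimension $N-2|I|$. Near $q$, its quotient is $U_I$. By induction, (ii) holds for all non-empty $I$. It remains to show that $A:=A(\emptyset,\emptyset)$ vanishes.

By Lemma~\ref{l:AIJ} and \eqref{eq:les}, we have $A(\emptyset,J)\cong A$ for $J\neq[k]$, and $A^p(\emptyset,[k])$ embeds in $A^p$ for $p\neq n$. Suppose that $A\neq0$, and let $p$ be the least degree with $A^p\neq0$. The set $U$ is a finite union of locally closed orbit type strata, which are cohomology manifolds of dimension at most $n$. So $p\leq n$. It follows that all the columns of \eqref{eq:ss} to the left of the $p$th vanish. Therefore $E_2^{p,0}=A^p$ survives, and $\HH^p(S,x)\neq0$. This is impossible, because $p<n+k$.
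\end{proof}

The boundary of $Q$ may have no collar, but cohomologically it behaves as if it had one.

\begin{lemma}\label{l:boundary}
Let $Q$ be a labelled cohomology $n$-manifold-with-corners. For every open $V\subset Q$, the restriction $H^*(V)\to H^*(V\cap\intQ)$ is an isomorphism. Consequently, $H^*_\Sigma(Q)=0$ for every closed set $\Sigma$ that is disjoint from $\intQ$.
\end{lemma}

\begin{proof}
Let $DQ$ be the union of $Q$ and a second copy $Q'$ along $Q\setminus\intQ$. At a point $q\notin\intQ$, we have $\HH(Q',q)=0$. So, by Lemma~\ref{l:AIJ},
$$\HH(DQ,q)\cong A(\emptyset,[k])\cong\Z\langle n\rangle.$$
Thus $DQ$ is a cohomology $n$-manifold. By (F3), the stalks of $\mathcal H^*_{Q'}(\Z)$ vanish along $Q\setminus\intQ$. Since $DQ\setminus Q'=\intQ$, this says that $\Z\to Rj_*\Z$ is an isomorphism on $Q$, where $j\colon\intQ\to Q$ is the inclusion. This proves the first claim. For the second, apply the first to $V=Q$ and to $V=Q\setminus\Sigma$.
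\end{proof}

\section{The cutting construction}\label{sec:cut}

We use the topological cut space of \cite{KK}, which for trivial bundles is the model of \cite{DJ}.

\begin{construction}
Let $Q$ be a labelled cohomology $n$-manifold-with-corners, and let $c\in H^2(Q;\tZ)$. Since $Q$ is paracompact, there is a principal $T$-bundle $P\to Q$ with Chern class $c$. Let $M$ be obtained from $P$ by dividing the fibre over each point $q$ by $T_q$.
\end{construction}

\begin{proposition}\label{prop:cut}
The space $M$ is a homologically standard cohomology $T$-manifold of dimension $n+d$. Its labelled quotient is $Q$, and its Chern class is $c|_{\intQ}$.
\end{proposition}

\begin{proof}
By (i), the equivalence relation on $P$ is closed. Since $P\to Q$ is proper, it follows that $M$ is locally compact, Hausdorff, and second countable. It is a countable union of locally closed sets that are torus bundles over subsets of $Q$, so it is finite dimensional. It is connected because $Q$ is. The action is effective because $\intQ\neq\emptyset$, by Lemma~\ref{l:boundary}. The quotient, the stabilizers, and the Chern class are evidently as claimed.

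Let $x$ lie over $q$. By Lemma~\ref{l:AIJ}, the only non-zero term of \eqref{eq:ss} is $E_2^{n,k}\cong\Z$. So $\HH(S,x)\cong\Z\langle n+k\rangle$, and $\HH(M,x)\cong\Z\langle n+d\rangle$. Near $x$, the set $M^{T_x}$ is a principal $(T/T_x)$-bundle over $U_{[k]}$. So its dimension is $(n-k)+(d-k)=N-2k$.
\end{proof}

\section{Homeomorphisms lift: from $Q$ to $M$}\label{sec:unique}

Let $M$ be any $T$-space; for now its stabilizers may be disconnected. Let $\mathcal C$ and $\mathcal S$ be the sheaves of continuous functions on $Q$ with values in $\R$ and in $S^1$. Let $\mathcal E_M$ be the sheaf whose sections over $V$ are the continuous maps $f\colon\pi^{-1}V\to S^1$ that satisfy, locally on $V$, an equation $f(tx)=\alpha(t)f(x)$ with $\alpha\in\hT$. Sending $f$ to $\alpha$ gives an exact sequence
\begin{equation}\label{eq:ext}
0\to\mathcal S\to\mathcal E_M\to\Lambda\to0.
\end{equation}
Surjectivity holds because each orbit is an equivariant retract of a neighbourhood. The exponential sequence $0\to\Z\to\mathcal C\to\mathcal S\to0$ takes the class of \eqref{eq:ext} to a class
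$$e_M\in\Ext^2(\Lambda,\Z),$$
where $\Ext$ is taken in the category of sheaves on $Q$.

\begin{proposition}\label{prop:Ext}
Let $M$ and $M'$ be $T$-spaces with the same quotient $Q$ and the same stabilizers. If $e_M=e_{M'}$, then there is an equivariant homeomorphism $M\to M'$ over $Q$.
\end{proposition}

\begin{proof}
We first show that $\Ext^1(\Lambda,\mathcal C)=0$. As $\mathcal C$ is a sheaf of rational vector spaces, we may replace $\Lambda$ by $\Lambda\otimes\QQ$ and work with such sheaves. A full flag in $\hT\otimes\QQ$ filters $\Lambda\otimes\QQ$, with successive quotients that are subsheaves of the constant sheaf $\QQ$. Each of these is the extension by zero $\QQ_\Omega$ of the constant sheaf on an open set $\Omega$. Finally, $\Ext^1(\QQ_\Omega,\mathcal C)=H^1(\Omega;\mathcal C)=0$.

So $\Ext^1(\Lambda,\mathcal S)\to\Ext^2(\Lambda,\Z)$ is injective, and the extensions $\mathcal E_M$ and $\mathcal E_{M'}$ are isomorphic. It remains to recover $M$ from \eqref{eq:ext}.

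Consider the homomorphisms from the stalk $(\mathcal E_M)_q$ to $S^1$ that restrict on $\mathcal S_q$ to evaluation at $q$. They form a torsor for $\Hom(\Lambda_q,S^1)=T/T_q$. So evaluation identifies the orbit $\pi^{-1}(q)$ equivariantly with this set of homomorphisms.

The topology is recovered as follows. Suppose that $\pi(x_i)\to\pi(x)$, and that $f(x_i)\to f(x)$ for every section $f$ of $\mathcal E_M$ near $\pi(x)$. Since $\pi$ is proper, every subsequence has a limit point $x'$ in the orbit of $x$. The sections separate the points of this orbit, so $x'=x$. Thus $x_i\to x$. The converse is clear.
\end{proof}

\begin{lemma}\label{l:depth}
Let $M$ be a cohomology $T$-manifold, let $H\neq1$ be a subtorus, and let $\Sigma$ be a component of the locally closed set $\{q\mid T_q=H\}$. Then $H^2_\Sigma(Q;\Z)=0$.
\end{lemma}

\begin{proof}
The set $\pi^{-1}\Sigma$ is connected and open in $M^H$. So it is a cohomology manifold of positive even codimension.

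Suppose that the codimension is $2$. Then $H$ is a circle. On a small connected invariant neighbourhood of $\pi^{-1}\Sigma$, the action is free outside $\pi^{-1}\Sigma$, so it is homologically standard there. Apply Proposition~\ref{prop:quotient} and Lemma~\ref{l:boundary}.

Suppose that the codimension is at least $4$. By Lemma~\ref{l:leray}, the Leray spectral sequence with supports gives an exact sequence
$$H^0_\Sigma(Q;\Lambda)\to H^2_\Sigma(Q;\Z)\to H^2_{\pi^{-1}\Sigma}(M;\Z).$$
The first group vanishes because $\Lambda$ is a subsheaf of a constant sheaf and $\Sigma$ has empty interior. The last group vanishes by (F3).
\end{proof}

\begin{proof}[Proof of Part (1) of Theorem~\ref{thm:main}]
Identify the two quotients by the given isomorphism. Let $\mathring\Lambda\subset\Lambda$ be the constant sheaf $\hT$ on $\intQ$, extended by zero. We have an exact sequence
$$\Ext^2(\Lambda/\mathring\Lambda,\Z)\to\Ext^2(\Lambda,\Z)\to\Ext^2(\mathring\Lambda,\Z)=H^2(\intQ;\tZ).$$
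Over $\intQ$, the transition functions of the principal bundle give a cocycle for \eqref{eq:ext}. So the second map takes $e_M$ to the Chern class, up to a universal sign.

Filter $Q$ by the open sets $\{\dim T_q\leq k\}$. This gives a finite filtration of $\Lambda/\mathring\Lambda$. Its quotients are direct sums of sheaves $\Z_\Sigma$, with $\Sigma$ as in Lemma~\ref{l:depth}. Since $\Ext^2(\Z_\Sigma,\Z)=H^2_\Sigma(Q;\Z)=0$, the first group in the sequence vanishes. So the Chern class determines $e_M$, and Proposition~\ref{prop:Ext} applies.
\end{proof}

\section{Coverings descend: from $M$ to $Q$}\label{sec:coverings}

Maps from disks need not lift from $Q$ to $M$. We get around this by using covering spaces.

\begin{lemma}\label{l:cover}
Let $Y$ be a connected and locally path connected $T$-space with connected stabilizers. Suppose that the integral lattices of the stabilizers generate $\tZ$. Then every covering of $Y$ is pulled back from a covering of $Y/T$. In particular, a loop in $Y$ whose image in $Y/T$ is null-homotopic lifts to closed loops in every covering of $Y$.
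\end{lemma}

\begin{proof}
Let $\widetilde Y\to Y$ be a covering. The action of the simply connected group $\mathfrak t$ lifts to $\widetilde Y$, and $\tZ$ acts by deck transformations. An element of the lattice of $T_y$ fixes the points over $y$, so it acts trivially. Thus the $T$-action lifts. Since $T_y$ is connected, it is also the stabilizer of every point over $y$.

Choose a slice $S$ at $y$ that lies in an evenly covered set. The sheets over $S$ are $T_y$-invariant, again because $T_y$ is connected. So the preimage of $T\times_{T_y}S$ is, equivariantly, a disjoint union of copies of it. Hence $\widetilde Y/T\to Y/T$ is a covering, and $\widetilde Y$ is its pullback.
\end{proof}

The next lemma is a form of a familiar limiting argument.

\begin{lemma}\label{l:LC}
Let $Y$ be a locally path connected space. Suppose that each point has arbitrarily small connected open neighbourhoods $W$ with this property: the loops in some smaller neighbourhood lift to closed loops in every covering of $W$. Then $Y$ is $\LC$.
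\end{lemma}

\begin{proof}
For an open cover of $W$, consider the subgroup of $\pi_1(W)$ generated by the conjugates of loops that lie in members of the cover. It is the fundamental group of a covering of $W$ \cite[Theorem 2.5.13]{Sp}. So a loop in the smaller neighbourhood is a product of such conjugates. Therefore it extends to a map into $W$ from a disk with finitely many holes, and the loops around the holes can be made as small as we like.

Fix $y$, and fix $\epsilon>0$ such that the closed $3\epsilon$-ball $K$ about $y$ is compact. By compactness, there are numbers $0<\delta_j<2^{-j}\epsilon$, for $j\geq1$, such that every loop in $K$ of diameter less than $\delta_j$ has such extensions of diameter less than $2^{-j}\epsilon$.

Take a loop within $\delta_1/3$ of $y$. Extend it so that the loops around the holes have diameter less than $\delta_2$. Extend each of these so that the loops around the new holes have diameter less than $\delta_3$, and so on. Choose each new closed hole in the interior of the previous one. All the images stay within $2\epsilon$ of $y$. Everything that is defined inside a hole of the $j$th stage has diameter at most $2^{2-j}\epsilon$. So the map extends continuously to the points that lie in holes of every stage. This contracts the loop in $K$.
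\end{proof}

\begin{proposition}\label{prop:LC}
A cohomology $T$-manifold $M$ is $\LC$ if and only if $Q$ is $\LC$.
\end{proposition}

\begin{proof}
Both spaces are locally path connected. Let $S$ be a slice at $x$, and let $H=T_x$. For a small connected open neighbourhood $V$ of $\pi(x)$, let $S_V$ be its preimage in $S$. It is connected and locally path connected. The products of the sets $S_V$ with balls in $T/H$ form a neighbourhood basis at $x$.

Suppose that $M$ is $\LC$. Choose $V'\subset V$ such that the loops in $S_{V'}$ contract in $S_V$. A loop in $V'$ lifts to a loop in $S_{V'}$, so it contracts in $V$.

Conversely, suppose that the loops in $V'$ contract in $V$. Lemma~\ref{l:cover} applies to the $H$-space $S_V$, because it has a fixed point. So the loops in $S_{V'}$ lift to closed loops in every covering of $S_V$. Now apply Lemma~\ref{l:LC}.
\end{proof}

\section{Disjoint disks lift: from $Q$ to $M$}\label{sec:disks}

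In this section $M$ is a cohomology $T$-manifold with $d\geq2$ and $N\geq5$. We identify $M^T$ with $F$. We use an invariant metric on $M$ and the induced metric on $Q$. For $z\in F$, the preimage of a ball about $z$ in $Q$ is then the ball of the same radius in $M$. All uniform choices are made within a compact neighbourhood of the images of the maps under discussion.

\begin{lemma}\label{l:GP}
Let $K$ be closed in a space $Y$, and let $f_i\colon P_i\to Y$, for $i=1,2$, be maps from finite $2$-complexes. Suppose that $C=f_1(P_1)\cap f_2(P_2)\cap K$ lies in an open set $O$ that is a manifold of dimension at least five. Then $C$ can be made empty by arbitrarily small changes of the $f_i$, supported arbitrarily near $f_i^{-1}(C)$.
\end{lemma}

\begin{proof}
Choose a small compact neighbourhood $C'\subset O$ of $C$. Choose compact polyhedra $P_i'\subset f_i^{-1}(O)$ that are small neighbourhoods of $f_i^{-1}(C')$. After any sufficiently small change, all the points of $P_i$ that contribute to the intersection still lie in $P_i'$. By general position in $O$, a small change near $P_i'$ makes the images of $P_1'$ and $P_2'$ disjoint.
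\end{proof}

\begin{proposition}\label{prop:off F}
Suppose that $Q$ satisfies \textup{(A)} and \textup{(B)}. Then $M$ is a resolvable generalized manifold, and $M\setminus F$ is a manifold.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:LC} and (F7), $M$ is a generalized manifold. Its free part is locally $\intQ\times\R^d$, so $M$ is resolvable by (B) and (F8).

A point whose orbit has dimension at least two has a neighbourhood $Y\times\R^2$. Here $Y$ is a generalized manifold of dimension $N-2\geq3$. By (F10) and (F9), this neighbourhood is a manifold.

A point whose orbit has dimension one has a neighbourhood $S\times\R$, where $S$ is a slice. Its stabilizer $H$ is non-trivial, because $d\geq2$. So $Z=S^H$ has codimension at least two in $S$. The points of $S\setminus Z$ have smaller stabilizers, so $(S\setminus Z)\times\R$ is a manifold by the previous paragraph. By (F9), it is enough to show that $S\times\R$ has the disjoint disks property.

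Take a map $(g,h)\colon B\to S\times\R$. Triangulate $B$ so that $h$ varies little on each simplex. By (F2), paths in $S$ can be pushed off $Z$. Since $S$ is an ANR, we can then change $g$ slightly so that $g^{-1}(Z)$ misses the $1$-skeleton. Next, change $h$ slightly so that it is constant on $\sigma\cap g^{-1}(Z)$ for each $2$-simplex $\sigma$. The disk now meets $Z\times\R$ at finitely many heights. Do this for two disks, using disjoint sets of heights. Their images then meet only in $(S\setminus Z)\times\R$, and Lemma~\ref{l:GP} separates them.
\end{proof}

\begin{lemma}\label{l:fill}
Suppose that $M\setminus F$ is a manifold. Let $V\subset Q$ be a connected open set that meets $F$. A loop in $\pi^{-1}(V\setminus F)$ whose image contracts in $V\setminus F$ also contracts in $\pi^{-1}(V\setminus F)$.
\end{lemma}

\begin{proof}
By (F2), $Y=\pi^{-1}(V\setminus F)$ is a connected manifold, so it has a universal cover. By Lemma~\ref{l:cover}, it is enough to show that the lattices of its stabilizers generate $\tZ$.

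Let $z\in V\cap F$, let $p$ be a prime, and let $E\cong\tZ/p\tZ$ be the maximal $p$-torus of $T$. By (F6), $E$ has at least $d\geq2$ weight subgroups at $z$. They have index $p$, so they generate $E$. Each of them fixes points arbitrarily near $z$ that are not fixed by $E$. So each lies in a stabilizer that occurs in $Y$. These stabilizers are subtori, so their lattices span $\tZ/p\tZ$. This holds for all $p$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Part (2) of Theorem~\ref{thm:main}: sufficiency]
Assume (A), (B), (C). By Proposition~\ref{prop:off F} and (F9), it is enough to prove the disjoint disks property. Let $f_1,f_2\colon B\to M$ and $\epsilon>0$. We will find maps $f_i'$ within $2\epsilon$ of $f_i$ such that $f_1'(B)\cap f_2'(B)$ misses $F$. Lemma~\ref{l:GP} then finishes the proof.

Choose $\rho>0$ such that, for each $z\in F$ near the two disks, the $4\rho$-ball about $z$ in $Q$ lies in a connected open set $V_z$ with $\diam\pi^{-1}V_z<\epsilon$. Triangulate $B$ so that the images of the simplices under $f_i$ have diameter less than $\rho$. Let $P_i$ be the union of the closed $2$-simplices whose images under $f_i$ come within distance $\rho$ of $F$. Let $L_i$ be the union of the other closed $2$-simplices.

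\emph{Step 1: disks in $Q$.} There are maps $g_i\colon B\to Q$, within $\rho/2$ of $\pi f_i$, such that
$$g_i=\pi f_i\ \text{ on } L_i,\qquad g_1(B)\cap g_2(B)\cap F=\emptyset.$$
Indeed, take very close approximations from (C), and a very fine subdivision. Use $\pi f_i$ on $L_i$, and use the approximation on the simplices that are disjoint from $L_i$. By (A), the remaining edges and $2$-simplices can be filled in by small paths and disks. These stay near $\pi f_i(L_i)$, so they miss $F$.

\emph{Step 2: the $1$-skeleton.} Choose disjoint open neighbourhoods $O_1,O_2\subset M$ of the compact sets $g_1(B)\cap F$ and $g_2(B)\cap F$. If $g_i(\sigma)$ meets $F$, then $\diam\pi^{-1}g_i(\sigma)\leq2\diam g_i(\sigma)$. Since $M$ is $\LC$, we can subdivide so finely that, for each such simplex $\sigma$, every loop in $\pi^{-1}g_i(\sigma)$ bounds a disk in $O_i$ of diameter less than $\epsilon$. Put $f_i'=f_i$ on $L_i$, and extend it over the $1$-skeleton of $P_i$ as a lift of $g_i$.

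\emph{Step 3: the $2$-simplices.} Let $\sigma\subset P_i$ be a $2$-simplex. There is a point $z\in F$ such that $\pi f_i(\sigma)$ and $g_i(\sigma)$ both lie in $V_z$. If $g_i(\sigma)$ meets $F$, extend $f_i'$ over $\sigma$ by a disk as in Step~2. Otherwise, $g_i|_\sigma$ contracts the loop $\pi f_i'|_{\partial\sigma}$ in $V_z\setminus F$. Then, by Lemma~\ref{l:fill}, we can extend $f_i'$ over $\sigma$ with values in $\pi^{-1}(V_z\setminus F)$.

In both cases $f_i'$ is within $2\epsilon$ of $f_i$ on $\sigma$. By construction, $f_i'(B)\cap F\subset O_i$. So $f_1'(B)\cap f_2'(B)$ misses $F$.
\end{proof}

\begin{proof}[Proof of Part (2) of Theorem~\ref{thm:main}: necessity]
Let $M$ be a manifold. Condition (A) follows from Proposition~\ref{prop:LC}, and (B) follows from the local triviality of the free part.

For (C), take $g_1,g_2\colon B\to Q$ and a fine triangulation of $B$. Let $P_i$ be the union of the closed $2$-simplices whose images under $g_i$ meet $F$. Lift $g_i$ over the $1$-skeleton of $P_i$. The lifted boundaries of the $2$-simplices are small loops, as in Step~2 above. Fill them by small disks. This gives maps $f_i\colon P_i\to M$ with $\pi f_i$ close to $g_i$.

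Where $P_i$ meets the other $2$-simplices, $\pi f_i$ equals $g_i$ and misses $F$. By Lemma~\ref{l:GP}, we can make $f_1(P_1)\cap f_2(P_2)\cap F$ empty without changing $f_i$ there. Replace $g_i$ by $\pi f_i$ on $P_i$. Since $\pi$ is one-to-one over $F$, the new maps are as required.
\end{proof}

\begin{remark}\label{rk:vertex}
Suppose that (A) holds and that $F$ is discrete. Then (C) is equivalent to the following: every neighbourhood $V$ of a point $z\in F$ contains a neighbourhood $V'$ such that the loops in $V'\setminus\{z\}$ contract in $V\setminus\{z\}$.

To deduce this from (C), contract such a loop by a disk in $V$, and apply (C) to two copies of this disk. One of the two approximations misses $z$, and by (A) its boundary is homotopic to the given loop in $V\setminus\{z\}$. Conversely, given a disk, push the $1$-skeleton of a fine triangulation off $F$, using (F2). Then refill the $2$-simplices by small disks that avoid $F$.
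\end{remark}

\section{Tori of half the dimension}\label{sec:half}

We adapt the argument of Masuda and Panov \cite[Theorem 4.1]{MP}, with Borel's formula in place of the isotropy representation.

\begin{proof}[Proof of Corollary~\ref{cor:toric}]
We start with an observation. Let a torus act on a connected cohomology manifold over $\Fp$, with finitely many stabilizers and with a fixed point $z$. Apply (F4) to the fixed sets of its $p$-tori: their dimensions at $z$ all have the same parity. So, by (F5) and (F6),
\begin{equation}\label{eq:rank}
\text{an effective $p$-torus of rank $r$ has a fixed set of codimension at least $2r$ at $z$.}
\end{equation}

Now let $T$ be the given $n$-torus. Let $x\in M$, let $k=\dim T_x$, and let $p$ be a prime. Let $E$ be the maximal $p$-torus of $T_x$. Its rank $r$ is at least $k$, with equality exactly when $\pi_0(T_x)$ has no $p$-torsion. Let $C$ be the component of $M^E$ through $x$.

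We claim that $C$ contains a $T$-fixed point. Write $b(\cdot)$ for the total Betti number over $\Fp$. By Poincar\'e duality, $H^*(M)$ is torsion free. The Smith inequalities and the equality $\chi(M)=\chi(M^T)$ \cite[Ch.~III]{Br2} give
$$b(M^T)\leq b(M^E)\leq b(M)=\chi(M)=\chi(M^T)\leq b(M^T).$$
The first inequality is a sum of inequalities, one for each component of $M^E$. So $b(C^T)=b(C)>0$.

By \eqref{eq:rank}, we have $\dim C\leq2(n-r)$. Let $K\subset T_x$ be the kernel of the $T$-action on $C$. Apply \eqref{eq:rank} to the maximal $p$-torus of $T/K$, acting on $C$. We get
$$2(n-k)\leq2(n-\dim K)\leq\dim C\leq2(n-r)\leq2(n-k).$$
So $r=k=\dim K$. Since $p$ was arbitrary, $T_x$ is connected, and hence $K=T_x$. Thus $C$ is the component of $M^{T_x}$ through $x$, and its codimension is $2k$.
\end{proof}

\section{Relations with the literature}\label{sec:literature}

\begin{remark}
The closest earlier results assume linear local models. They include the topological classifications of Davis and Januszkiewicz \cite{DJ} and Yoshida \cite{Yo}, and the smooth classifications of Wiemeler \cite{Wi} and Karshon and Kuroki \cite{KK}. Orlik and Raymond \cite{OR} treated $2$-torus actions on $4$-manifolds, where the quotient is a surface. Koike and Kuroki \cite{KoK} allow singular spaces, with stratifications that are locally cones. The fixed sets in Section~\ref{sec:examples} need not have such a structure. Theorem~\ref{thm:main} concerns homeomorphisms, and it does not imply the smooth classifications.
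\end{remark}

\begin{remark}
Classifying torus actions by a degree two class, through an exponential sequence of sheaves, is an idea that we take from Haefliger and Salem \cite{HS}. There, the actions being compared are assumed to be locally isomorphic. Proposition~\ref{prop:Ext}, which is a fibrewise form of Pontryagin duality, avoids this assumption. The study of quotients of cohomology manifolds goes back to Smith theory; for circle actions, statements like Proposition~\ref{prop:quotient} are classical \cite{Bo}.
\end{remark}

\begin{remark}
Wild actions of compact groups were constructed by Bing and by Montgomery and Zippin; see \cite{MZ,Bi}. Cai \cite{Cai} characterized the moment-angle complexes that are topological manifolds, which is a polyhedral case of our recognition problem. Choi and Jang \cite{CJ} recently determined which of these are smoothable. Ancel and Guilbault \cite{AG} used the theorems of Edwards and Quinn to show that certain compactified open manifolds, glued along wild boundaries, give manifolds. The use of distinct heights in Proposition~\ref{prop:off F} follows Daverman's arguments for products with a line \cite{Da1,Da2}.
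\end{remark}

\begin{remark}\label{rk:moore}
In the presence of (A), condition (B) is equivalent to the vanishing of Quinn's resolution obstruction. So it serves only to exclude the exotic homology manifolds of Bryant, Ferry, Mio, and Weinberger \cite{BFMW}.

For $d=1$, consider the free action on $Q\times S^1$. Part (2) of Theorem~\ref{thm:main} would then say that $Q\times\R$ is a manifold for every resolvable generalized manifold $Q$ of dimension at least four. This is the generalized R.~L.~Moore problem \cite{Da2}, to which our methods contribute nothing.
\end{remark}

\end{document}
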